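# Three-dimensional Galois representations unramified outside 3

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $p$ be a prime, let $E$ be a number field with absolute Galois group $G_E$, and consider a continuous representation
$$\rho : G_E \longrightarrow \mathbf{GL}_n(\bar{\mathbb F}_p).$$
We say that $\rho$ has *level one* if it is unramified at every finite prime not dividing $p$. No condition is imposed at $p$ or at infinity. When $n$, $p$ and $E$ are small, one expects all such representations to be reducible.

PROBLEM 1.1. *For which pairs $(n,p)$ with $n\ge2$ does $G_{\mathbb Q}$ have no irreducible representation of level one?*

Tate [Ta] showed that $(2,2)$ is such a pair, and Serre [Se1] did the same for $(2,3)$. These two theorems begin the induction in Khare's proof [Kh] of the level one case of Serre's conjecture. Further two-dimensional cases are treated in [Br] and [MT], and over quadratic fields in [Sen].

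Much less is known for $n>2$. Ghitza and Yamauchi [GY], refining work of Moon [Mo], obtain non-existence theorems for $p=2$ and $3$ under the generalized Riemann hypothesis (GRH). For $p=3$ they reach dimension four, but only for representations which cut out a totally real field. This leaves out all the *odd* three-dimensional representations, those in which complex conjugation is not scalar. These are the representations to which the analogue of Serre's conjecture for $\mathbf{GL}_3$ applies ([AS], [ADP]). As far as we know, the case $(n,p)=(3,3)$ has remained open even under GRH.

We settle this case without GRH, and over a larger field. Put $K=\mathbb Q(\sqrt{-3})$.

THEOREM 1.2. *The image of every level one representation $\rho:G_K\to\mathbf{GL}_3(\bar{\mathbb F}_3)$ is a $3$-group.*

Some restriction on the dimension is necessary, because there are non-solvable number fields ramified only at $3$ [DGV].

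COROLLARY 1.3. *Every semisimple level one representation $G_{\mathbb Q}\to \mathbf{GL}_3(\bar{\mathbb F}_3)$ is a sum of powers of the mod $3$ cyclotomic character. None of the groups $\mathbf{PSL}_3(3^m)$ and $\mathbf{PSU}_3(3^m)$ is the Galois group of an extension of $\mathbb Q$ or of $K$ unramified outside $3$ and $\infty$.*

COROLLARY 1.4. *Let $E=\mathbb Q$ or $K$, let $r:G_E\to\mathbf{GL}_3(\bar{\mathbb Q}_3)$ be continuous and unramified outside $3$ and $\infty$, and let $I_3\subset G_E$ be an inertia group at $3$. Then $r(G_K)$ is a pro-$3$ group, and $r(I_3)=r(G_E)$. In particular, if $r$ is ordinary at $3$, then it is reducible.*

This applies, for instance, to the $3$-adic representations attached in [HLTT] to regular algebraic cusp forms on $\mathbf{GL}_3$ of $3$-power level, whether or not they are self-dual.

The proof follows Tate's plan of comparing an upper and a lower bound for a discriminant. Section 2 bounds the ramification when wild inertia is non-abelian. Bounds of this type, for extensions of exponent $p$ and nilpotency class less than $p$, are due to Abrashkin [Ab]; we prove the one we need directly. Section 3 shows that non-abelian wild inertia forces the degree to be large. Section 4 derives the lower bounds by the method of Odlyzko, Serre and Poitou ([Od], [Po]).

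The classical lower bounds dispose of all but one case. For that case we rely on the zero-free half-plane for Dedekind zeta functions in the recent preprint of Liu [Li], which builds on [OA]. The form we use is stated as Theorem 4.1. The remark at the end of the paper says what can be proved without it.

## 2. Ramification

Write $k=\mathbb Q_3(\sqrt{-3})$, and let $F$ be a finite extension of $k$. Let $v_F$ be its normalized valuation, $U_F^m$ its higher unit groups, and $G_F^w$ the ramification groups in the upper numbering. Set
$$e_F^*=\tfrac32\,v_F(3)=3\,e(F/k).$$
For $m\geq 1$, an element of $U^m_F-U_F^{m+1}$ is said to have *depth* $m$. The *break* of a homomorphism from $G_F$ to a finite group, or of the extension it cuts out, is the infimum of the $w>0$ for which $G_F^w$ has trivial image. It does not change under unramified extensions of $F$.

We use three standard facts ([FV, Ch. I, §5 and Ch. III, §§1–2], [Se2, Ch. V, §3]).

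(a) Every unit is the product of a cube and an element of $U^1_F$. Suppose that $\alpha$ has depth $m<e_F^*$. If $3\mid m$, then $\alpha$ can be moved into $U_F^{m+1}$ by multiplying it by a cube. If $3\nmid m$, then $\alpha$ is not a cube.

(b) The extension $F(\alpha^{1/3})/F$ has break at most $e_F^*$. If $\alpha\in U_F^m$ with $1\le m\le e_F^*$, it has break at most $e_F^*-m$.

(c) Let $F_1/F$ be a ramified cyclic cubic extension with break $u$. If $\alpha\in F_1$ has depth $m<u$, then $N_{F_1/F}(\alpha)$ has depth $m$.

Since $F$ contains the cube roots of unity, (b) implies that an abelian extension of $F$ of exponent $3$ has break at most $e_F^*$.

Let $\mathbf U\subset\mathbf{GL}_3$ be the group of upper triangular unipotent matrices. In characteristic $3$ it has exponent $3$, and its commutator subgroup is central.

LEMMA 2.1. *A continuous homomorphism $G_F\to\mathbf U(\mathbb F_3)$ has break at most $(4e_F^*-1)/3$.*

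*Proof.* Put $H=\mathbf U(\mathbb F_3)$ and $e^*=e_F^*$. The proper subgroups of $H$ are abelian. If inertia maps onto one of them, we see after an unramified base change that the break is at most $e^*$. We may therefore assume that $H$ is the group of a totally ramified extension $M/F$.

By Kummer theory, the maximal abelian subextension of $M$ corresponds to a two-dimensional subspace of $F^\times/F^{\times3}$. This subspace contains a non-trivial class represented by a unit. By (a) and (b), that class defines a cyclic cubic extension $F_1\subset M$ of $F$ whose break satisfies
$$1\le u\le e^*-1.$$
Choose a complex character $\psi$ of $\mathrm{Gal}(M/F_1)\simeq(\mathbb Z/3)^2$ which is non-trivial on the centre of $H$. Then $\tau=\mathrm{Ind}\,\psi$ is a faithful irreducible representation of $H$. A central element acts in $\tau$ by a cube root of unity, and a non-central element has all three cube roots of unity as eigenvalues. Hence $\det\tau=1$.

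Since $F_1/F$ is cyclic of odd degree, $\det\tau$ is the corestriction of $\psi$. So if $\alpha\in F_1^\times$ is a Kummer generator for $\psi$, then $N_{F_1/F}(\alpha)$ is a cube in $F$.

In particular $v_{F_1}(\alpha)=v_F(N_{F_1/F}\alpha)$ is divisible by $3$, and we may take $\alpha\in U^1_{F_1}$. By (a), we may arrange that either $\alpha\in U^u_{F_1}$, or $\alpha$ has depth $m<u$ with $3\nmid m$. In the second case (c) and (a) would show that its norm is not a cube. Thus $\alpha\in U^u_{F_1}$, and (b) bounds the Swan conductor of $\psi$:
$$\mathrm{Sw}(\psi)\le e_{F_1}^*-u=3e^*-u.$$
The discriminant of $F_1/F$ has valuation $2(u+1)$. The formula for the conductor of an induced representation gives
$$3+\mathrm{Sw}(\tau)=2(u+1)+1+\mathrm{Sw}(\psi),$$
so that $\mathrm{Sw}(\tau)\le 3e^*+u\le4e^*-1$. Because $\tau$ is faithful and irreducible, the break of $M/F$ equals $\mathrm{Sw}(\tau)/3$. □

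LEMMA 2.2. *The same bound holds for a continuous homomorphism $G_F\to\mathbf U(\bar{\mathbb F}_3)$.*

*Proof.* The image lies in $\mathbf U(\mathbb F_q)$ for some $q$. Let $b,c,h:G_F\to\mathbb F_q$ be the matrix entries in positions $(1,2)$, $(2,3)$ and $(1,3)$. Then $b$ and $c$ are additive characters, and
$$h(\sigma\sigma')=h(\sigma)+h(\sigma')+b(\sigma)c(\sigma').$$
Given an $\mathbb F_3$-linear form $\lambda$ on $\mathbb F_q$, write
$$\lambda\big(b(\sigma)c(\sigma')\big)=\sum_j b_j(\sigma)c_j(\sigma'),\qquad b_j,c_j\in\mathrm{Hom}(G_F,\mathbb F_3).$$
Let $F'$ be the unramified cubic extension of $F$. Restriction to $F'$ kills $H^2(F,\mathbb F_3)\simeq\mathrm{Br}(F)[3]$, and hence kills each $b_j\cup c_j$. So there are homomorphisms $G_{F'}\to\mathbf U(\mathbb F_3)$ with entries $b_j,c_j,h_j$. The difference $\lambda\circ h-\sum_j h_j$ is then an additive character of $G_{F'}$.

If $w>(4e_F^*-1)/3$, then Lemma 2.1 and (b) show that $b$, $c$, the $h_j$ and this difference all vanish on $G_{F'}^w=G_F^w$. Since $\lambda$ was arbitrary, $h$ vanishes there too. □

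Now let $M/k$ be a finite Galois extension whose group $D$ is a subgroup of $\mathbf{GL}_3(\bar{\mathbb F}_3)$. Denote its inertia and wild inertia subgroups by $I$ and $P$, and put
$$e=[I:P],\qquad z=|[P,P]|.$$
Let $d$ be the valuation of the different of $M/k$, normalized so that $\sqrt{-3}$ has valuation $1$.

PROPOSITION 2.3. *One has*
$$d<1+3\Big(1-\frac1{|P|}\Big)+\Big(1-\frac1{3e}\Big)\Big(1-\frac1z\Big).$$
*Furthermore, if $z>1$ then $e\le2$.*

*Proof.* We may assume that $P\subset\mathbf U(\bar{\mathbb F}_3)$. Let $F=M^P$. Then $e_F^*=3e$, and $G_F^{ew}=G_k^w$ for $w>0$ because $F/k$ is tame. The group $P/[P,P]$ is abelian of exponent $3$, so $D^w\subset[P,P]$ for $w>3$. By Lemma 2.2, $D^w=1$ for $w>4-1/(3e)$. Also $D^w\subset P$ for all $w>0$. The inequality now follows from the formula
$$d=\int_{-1}^\infty\Big(1-\frac1{|D^w|}\Big)\,dw,$$
which is [Se2, Ch. IV, Prop. 4] written in the upper numbering.

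Suppose that $z>1$. For $1\ne g\in[P,P]$, the image and the kernel of $g-1$ are the line and the plane of the standard flag. Since $D$ normalizes $[P,P]$, it preserves this flag and is upper triangular. Its diagonal entries are characters of $G_k$ of order prime to $3$. By local class field theory, their restrictions to inertia factor through $\mathbb F_3^\times$. These characters embed the cyclic group $I/P$ in $\{\pm1\}^3$, so $e\le2$. □

## 3. Finite linear groups

In this section $G$ is a finite subgroup of $\mathbf{GL}_3(\bar{\mathbb F}_3)$ with no non-trivial normal $3$-subgroup. Let $P\ne1$ be a $3$-subgroup of $G$, and put $z=|[P,P]|$ as before. A Sylow $3$-subgroup of $G$ is not normal, so it has at least four conjugates. Therefore

(1) $$|G|\ge4|P|.$$

When $P$ is not abelian one can do much better.

LEMMA 3.1. *If $z>1$, then $|G|\ge|P|^2$.*

*Proof.* Let $G$ act on the projective plane. The non-trivial elements of $[P,P]$ are transvections with a common centre $x$ and a common axis $\ell$, and $P$ fixes the flag $(x,\ell)$. If $G$ fixed $x$, then the transvections in $G$ with centre $x$, together with the identity, would form a non-trivial normal $3$-subgroup. So $G$ does not fix $x$, and dually it does not fix $\ell$.

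The span of the orbit $\Omega=Gx$ is stable under $G$. It follows that $\Omega$ contains a point $y\notin\ell$. The stabilizer of $y$ in $P$ does not contain $[P,P]$. Every subgroup of index at most $3$ in $P$ does contain $[P,P]$, so $|\Omega|\ge9$. Dually, the orbit of $\ell$ has at least nine elements.

We claim that fewer than half the points of $\Omega$ lie on $\ell$. Otherwise every translate of $\ell$ would contain at least half of them. Two distinct lines meet in only one point, so four distinct translates would contain at least $2|\Omega|-6>|\Omega|$ points of $\Omega$, which is absurd.

Each of the conditions $gx\in\ell$ and $g^{-1}x\in\ell$ therefore holds for fewer than half the elements $g\in G$. Choose $g$ satisfying neither. Then the points $x$, $gx$ and $\ell\cap g\ell$ are not collinear. An element of $P\cap gPg^{-1}$ fixes all three, so it is both diagonalizable and unipotent. Hence $P\cap gPg^{-1}=1$, and the lemma follows. □

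PROPOSITION 3.2. *If $z=3$, then $|G|\ge729$. If $z\ge9$, then $|G|\ge729z^2$.*

*Proof.* Since $P$ is not abelian, $P/[P,P]$ has order at least $9$. If its order is exactly $9$, then $P$ has two generators. Their commutator is central of order $3$ and generates $[P,P]$, so $z=3$. Thus $|P|\ge27$ if $z=3$, and $|P|\ge27z$ if $z\ge9$. Now apply Lemma 3.1. □

## 4. Discriminants

Let $L$ be a totally imaginary number field of degree $N$, and let $\delta_L=|\mathrm{disc}\,L|^{1/N}$ be its root discriminant.

It is proved in [OA] that the finite order Hecke $L$-functions of $\mathbb Q(\sqrt{-3})$ have no zeros with real part greater than $7/8$. Liu [Li, Thm. 17.1] obtains a zero-free half-plane $\mathrm{Re}\,s>B_\flat$ over every number field. We use only the following consequence, which requires of his constant only that $B_\flat\le11/12$.

THEOREM 4.1 (Liu). *The Dedekind zeta function of a number field has no zero with real part greater than $11/12$.*

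Part (i) of the next proposition is a slightly weakened form of a bound in [Po]. Part (ii) is the same argument carried out in a narrower strip.

PROPOSITION 4.2. (i) *One has $\log\delta_L\ge3.1082-7.1\,N^{-2/3}$.*

(ii) *If $0<\eta\le1/12$ and $\zeta_L$ has no zero with real part greater than $1-\eta$, then*
$$\log\delta_L\ge3.102+2\eta(1-\eta)\log2-\frac{1020}N.$$

*Proof.* We treat both parts together, taking $\eta=0$ in (i). Put $a=\frac12-\eta$, and for $T>0$ set
$$f(x)=e^{-x^2/T^2},\qquad \varphi(x)=\frac{f(x)}{\cosh ax},\qquad\Phi(s)=\int_{-\infty}^\infty\varphi(x)e^{(s-1/2)x}\,dx.$$
Weil's explicit formula ([Od, §2], [Po]) reads
$$\begin{aligned}\log\delta_L={}&\gamma+\log8\pi-\int_0^\infty\frac{1-\varphi(x)}{2\sinh(x/2)}\,dx-\frac4N\int_0^\infty\varphi(x)\cosh(x/2)\,dx\\&+\frac1N\sum_s\Phi(s)+\frac2N\sum_{\mathfrak p,\,m\geq 1}\frac{\log\mathbf N\mathfrak p}{\mathbf N\mathfrak p^{m/2}}\,\varphi(m\log\mathbf N\mathfrak p),\end{aligned}$$
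where $\gamma$ is Euler's constant and $s$ runs over the non-trivial zeros of $\zeta_L$.

By the hypothesis and the functional equation, these zeros lie in the strip $|\mathrm{Re}\,s-\frac12|\le a$. On its boundary, $\mathrm{Re}\,\Phi$ is the Fourier transform of $f$, which is positive. Since $\Phi$ tends to $0$ at infinity in the strip, the maximum principle gives $\mathrm{Re}\,\Phi\ge0$ throughout. Both sums may therefore be dropped.

Define
$$J(a)=\int_0^\infty\frac{1-1/\cosh ax}{2\sinh(x/2)}\,dx.$$
Using $1-f(x)\le x^2/T^2$ and $\cosh(x/2)\le e^{\eta x}\cosh ax$, we obtain

(2) $$\log\delta_L\ge\gamma+\log8\pi-J(a)-\frac{A(\eta)}{T^2}-\frac4N\int_0^\infty e^{\eta x-x^2/T^2}\,dx,$$

where
$$A(\eta)=\int_0^\infty\frac{x^2e^{\eta x}}{\sinh x}\,dx=4\sum_{j\ge0}\frac1{(2j+1-\eta)^3}.$$
One has $A(0)=\frac72\zeta(3)<4.21$ and $A(\eta)\le A(1/12)<5.5$.

The substitution $y=\cosh(x/2)$ gives $J(1/2)=\log2$. Note that $\gamma+\log4\pi=3.10823\ldots$. If $\eta=0$, the last integral in (2) equals $T\sqrt\pi/2$. Taking $T=\frac43N^{1/3}$ proves (i), because $4.21\cdot\frac9{16}+\frac83\sqrt\pi<7.1$.

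For (ii), observe that for $x\geq 0$
$$\cosh(x/2)-\cosh ax=2\sinh\frac{(1-\eta)x}2\,\sinh\frac{\eta x}2\ge\eta x\sinh\frac{(1-\eta)x}2.$$
Since $a\le(1-\eta)/2$ and $\tanh$ is concave on the positive axis,
$$\frac{\cosh(x/2)-\cosh ax}{\cosh ax}\ge\eta x\tanh\frac{(1-\eta)x}2\ge\eta(1-\eta)\,x\tanh\frac x2.$$
Dividing by $\sinh x$ and integrating gives
$$J(1/2)-J(a)\ge\eta(1-\eta)\int_0^\infty\frac{x\,dx}{2\cosh^2(x/2)}=2\eta(1-\eta)\log2.$$
Finally take $T=30$ in (2). Then $A(\eta)/T^2<0.0062$, and
$$4\int_{-\infty}^\infty e^{\eta x-x^2/900}\,dx\le120\sqrt\pi\,e^{25/16}<1020.$$
This proves (ii). □

## 5. Proof of the main result

*Proof of Theorem* 1.2. It is enough to show that the semisimplification of $\rho$ is trivial, so assume that $\rho$ is semisimple. Let $L/K$ be the extension it cuts out, and suppose that $G=\mathrm{Gal}(L/K)$ is non-trivial. A normal $3$-subgroup acts trivially on a semisimple module in characteristic $3$. Hence $G$ has no non-trivial normal $3$-subgroup, and Section 3 applies to it.

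The field $L$ is totally imaginary, of degree $N=2|G|$. Choose a prime of $L$ above $3$, and let $P$, $e$, $z$ and $d$ be the invariants of its decomposition group defined in Section 2. All the primes of $L$ above $3$ are conjugate under $G$, and no other prime ramifies. The different of $K$ is $(\sqrt{-3})$, so $\delta_L=3^{(1+d)/2}$. Proposition 2.3 now gives

(3) $$\log\delta_L<\Big(\frac52-\frac3{2|P|}+\frac5{12}\Big(1-\frac1z\Big)\Big)\log3.$$

The group $G$ does not have order $3$. Nor does it have order $2$. Indeed, $K$ has class number one and its units surject onto $(\mathcal O_K/\sqrt{-3})^\times$, so its ray class groups of $3$-power conductor are $3$-groups. Thus $N\ge8$.

Suppose first that $z\le3$. In the following table, the second column comes from the previous paragraph, from (1) and from Proposition 3.2. The third comes from (3), and the fourth from Proposition 4.2(i).

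| Wild inertia | $N\ge$ | $\log\delta_L<$ | $\log\delta_L>$ |
|---|---|---|---|
| trivial | $8$ | $\log 3<1.099$ | $1.333$ |
| of order $3$ | $24$ | $2\log3<2.198$ | $2.254$ |
| of order $9$ | $72$ | $\frac73\log3<2.564$ | $2.697$ |
| abelian, of order $\ge27$ | $216$ | $\frac52\log3<2.747$ | $2.910$ |
| with $z=3$ | $1458$ | $\frac{25}9\log3<3.0518$ | $3.0529$ |

Each row is a contradiction.

Suppose now that $z\ge9$. Then $N\ge1458z^2$ by Proposition 3.2. By Theorem 4.1 we may take $\eta=1/12$ in Proposition 4.2(ii), which gives
$$\log\delta_L>3.2078-\frac{0.7}{z^2}.$$
On the other hand, (3) gives
$$\log\delta_L<\Big(\frac{35}{12}-\frac5{12z}\Big)\log3<3.2043-\frac{0.45}z.$$
These two inequalities are incompatible. Hence $G=1$. □

*Proof of Corollary* 1.3. A semisimple representation of $G_{\mathbb Q}$ remains semisimple on the normal subgroup $G_K$. If it has level one, it therefore factors through $\mathrm{Gal}(K/\mathbb Q)$, which gives the first assertion. For the second, the simple groups $\mathbf{PSL}_3(3^m)=\mathbf{SL}_3(3^m)$ and $\mathbf{PSU}_3(3^m)=\mathbf{SU}_3(3^m)$ are subgroups of $\mathbf{GL}_3(\bar{\mathbb F}_3)$, while Theorem 1.2 shows that every level one image is solvable. □

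*Proof of Corollary* 1.4. The representation $r$ stabilizes a lattice over the integers of a finite extension of $\mathbb Q_3$. Theorem 1.2, applied to the reduction of this lattice, shows that $r(G_K)$ is a pro-$3$ group. If $r(I_3\cap G_K)$ were a proper subgroup of it, it would lie in an open normal subgroup of index $3$. That subgroup would define an everywhere unramified cyclic cubic extension of $K$, which does not exist. So $r(I_3\cap G_K)=r(G_K)$. When $E=\mathbb Q$, we also have $G_{\mathbb Q}=I_3G_K$, because $3$ ramifies in $K$. □

*Remark.* Theorem 4.1 was used only for $z\ge9$, and less is needed when $\rho$ comes from a semisimple representation of $G_{\mathbb Q}$. In that case the diagonal characters in the proof of Proposition 2.3 extend to $G_{\mathbb Q_3}$, so they are unramified over $k$, and $e=1$. The upper bound improves to
$$\log\delta_L<\Big(\frac{17}6-\frac1{3z}\Big)\log3.$$
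For $z=9$ and $z=27$ this is less than $3.1$, while Proposition 4.2(i) gives $\log\delta_L>3.105$. So the first assertion of Corollary 1.3, for representations with values in $\mathbf{GL}_3(\mathbb F_q)$ with $q\le27$, does not depend on [Li] or [OA]. For arbitrary $q$ the classical bound just fails, since $3^{17/6}=22.48\ldots$ exceeds Odlyzko's constant $4\pi e^\gamma=22.38\ldots$. The gap is already closed by taking $\eta=1/100$ in Proposition 4.2(ii).

## References

[Ab] V. Abrashkin, Groups of automorphisms of local fields of period $p$ and nilpotent class $<p$, I, II, *Internat. J. Math.* **28** (2017).

[ADP] A. Ash, D. Doud, and D. Pollack, Galois representations with conjectural connections to arithmetic cohomology, *Duke Math. J.* **112** (2002), 521–579.

[AS] A. Ash and W. Sinnott, An analogue of Serre's conjecture for Galois representations and Hecke eigenclasses in the mod $p$ cohomology of $\mathrm{GL}(n,\mathbb Z)$, *Duke Math. J.* **105** (2000), 1–24.

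[Br] S. Brueggeman, The nonexistence of certain Galois extensions unramified outside 5, *J. Number Theory* **75** (1999), 47–52.

[DGV] L. Dembélé, M. Greenberg, and J. Voight, Nonsolvable number fields ramified only at 3 and 5, *Compos. Math.* **147** (2011), 716–734.

[FV] I. Fesenko and S. Vostokov, *Local Fields and Their Extensions*, 2nd ed., Amer. Math. Soc., 2002.

[GY] A. Ghitza and T. Yamauchi, The non-existence of some Galois representations of moderate dimension in small characteristic, arXiv:2509.00635.

[HLTT] M. Harris, K.-W. Lan, R. Taylor, and J. Thorne, On the rigid cohomology of certain Shimura varieties, *Res. Math. Sci.* **3** (2016), no. 37.

[Kh] C. Khare, Serre's modularity conjecture: the level one case, *Duke Math. J.* **134** (2006), 557–589.

[Li] B. Liu, Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis, arXiv:2610.26835.

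[Mo] H. Moon, The non-existence of certain mod $p$ Galois representations, *Bull. Korean Math. Soc.* **40** (2003), 537–544.

[MT] H. Moon and Y. Taguchi, Refinement of Tate's discriminant bound and non-existence theorems for mod $p$ Galois representations, *Doc. Math.*, Extra Vol. Kato (2003), 641–654.

[OA] OpenAI, The Quasi-Riemann Hypothesis: a zero-free half-plane $\mathrm{Re}\,s>7/8$, preprint, 2026, github.com/openai/math.

[Od] A. M. Odlyzko, Bounds for discriminants and related estimates for class numbers, regulators and zeros of zeta functions: a survey of recent results, *Sém. Théor. Nombres Bordeaux* **2** (1990), 119–141.

[Po] G. Poitou, Sur les petits discriminants, *Sém. Delange–Pisot–Poitou* **18** (1976/77), exp. 6.

[Se1] J.-P. Serre, *Œuvres*, Vol. III, Springer, 1986, p. 710.

[Se2] J.-P. Serre, *Local Fields*, Grad. Texts in Math. **67**, Springer, 1979.

[Sen] M. H. Şengün, The nonexistence of certain representations of the absolute Galois group of quadratic fields, *Proc. Amer. Math. Soc.* **137** (2009), 27–35.

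[Ta] J. Tate, The non-existence of certain Galois extensions of $\mathbb Q$ unramified outside 2, *Contemp. Math.* **174** (1994), 153–156.
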